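\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\ball}{\mathbb B_n}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\many}[1]{{#1}_1,\ldots,{#1}_n}
\newcommand{\mani}[1]{{#1}_1,\ldots,{#1}_{n-1}}

\title[A Transport Proof of the Random Simplex Inequality]{A Transport Proof of the Busemann Random Simplex Inequality and of Haddad's Isoperimetric Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haddad associated a convex body $N_p$ to $n-1$ convex bodies or functions in $\R^n$, and derived a sharp bound for the volume of its polar from the $L_p$-Busemann random simplex inequality. We prove both inequalities directly, for all $p\geq1$ and with their equality cases. After one integration by parts involving Knothe maps, they follow from the arithmetic-geometric mean inequality and H\"older's inequality. The proof uses no symmetrization, no convergence or compactness of convex bodies, and no characterization theorem for ellipsoids.
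\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and $p\geq1$, and pick independently a uniform point in each of $n$ convex bodies $\many L\subseteq\R^n$. Together with the origin these points span a simplex, and up to normalization the $p$-th moment of its volume is
\[
I_p(\many L)=\int_{L_1}\cdots\int_{L_n}|\det(\many x)|^p\,dx_1\cdots dx_n .
\]
Write $\ball$ for the open unit ball, $\omega_n$ for its volume, and $b_{n,p}=\omega_n^{-(n+p)}I_p(\ball,\ldots,\ball)$. The following result goes back to Busemann \cite{Bus} for $p=1$. For other moments see \cite{Groemer,BMMP} and \cite[Theorem 8.6.1]{SW}.

\begin{theorem}\label{thm_rsi}
For convex bodies $\many L$,
\begin{equation}\label{ineq_rsi}
I_p(\many L)\geq b_{n,p}\prod_{i=1}^n\vol(L_i)^{\frac{n+p}n},
\end{equation}
with equality exactly when the $L_i$ are dilates of one origin-symmetric ellipsoid.
\end{theorem}

Haddad \cite{Had} recast this as an isoperimetric inequality for the following body.

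\begin{definition}
The convex body $N_p(\mani L)$ has support function given by
\[
h(N_p(\mani L),\xi)^p=\int_{L_1}\cdots\int_{L_{n-1}}|\det(\mani x,\xi)|^p\,dx_1\cdots dx_{n-1}.
\]
Its polar body is denoted by $N_p^\circ(\mani L)$.
\end{definition}

\begin{theorem}\label{thm_iso}
Let $a_{n,p}=(\frac{n+p}n b_{n,p})^{-n/p}$. For convex bodies $\mani L$,
\begin{equation}\label{ineq_iso}
\vol(N_p^\circ(\mani L))\leq a_{n,p}\prod_{i=1}^{n-1}\vol(L_i)^{-\frac{n+p}p},
\end{equation}
with equality exactly when the $L_i$ are dilates of one origin-symmetric ellipsoid.
\end{theorem}

He also extended both theorems to functions. Fix $\lambda\in(\frac n{n+p},1)\cup(1,\infty]$, let $\lambda'=\frac\lambda{\lambda-1}$ (with $\infty'=1$), and for $s\geq0$ put
\[
G_{p,\lambda}(s)=\begin{cases}
(1+s^p)^{1/(\lambda-1)}, & \lambda<1,\\
(1-s^p)_+^{1/(\lambda-1)}, & 1<\lambda<\infty,\\
\chi_{[0,1]}(s), & \lambda=\infty.
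\end{cases}
\]

\begin{definition}
A measurable function $l\geq0$ on $\R^n$ is admissible if $\int(1+|x|^p)\,l(x)\,dx$ and $\|l\|_\lambda$ are positive and finite. For admissible functions, $I_p(\many l)$ and $N_p(\mani l)$ are defined as above, with integration over $L_i$ replaced by integration against $l_i(x_i)\,dx_i$.
\end{definition}

The constant $m_{n,p,\lambda}$ in the next two statements is defined in \eqref{def_m}.

\begin{theorem}\label{thm_iso_f}
For admissible functions $\mani l$,
\begin{equation}\label{ineq_iso_f}
\vol(N_p^\circ(\mani l))\leq a_{n,p}\,m_{n,p,\lambda}^{-\frac{n(n-1)}p}\prod_{i=1}^{n-1}\|l_i\|_1^{-\frac{n+p\lambda'}p}\|l_i\|_\lambda^{\lambda'} .
\end{equation}
Equality holds exactly when there are $a_i,b_i>0$ and $A\in\mathrm{GL}_n(\R)$ such that, for every $i$,
\begin{equation}\label{extremals}
l_i(x)=a_i\,G_{p,\lambda}(b_i|Ax|)\quad\text{almost everywhere.}
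\end{equation}
\end{theorem}

\begin{corollary}\label{cor_rsi_f}
For admissible functions $\many l$,
\begin{equation}\label{ineq_rsi_f}
I_p(\many l)\geq b_{n,p}\,m_{n,p,\lambda}^{n}\prod_{i=1}^n\|l_i\|_1^{\frac{n+p\lambda'}n}\|l_i\|_\lambda^{-\frac{p\lambda'}n},
\end{equation}
with equality exactly in the case \eqref{extremals}.
\end{corollary}

For $\lambda=\infty$ see also \cite{DPP,PP}. In \cite{Had} the functions are continuous with compact support; the admissible class is larger and contains the extremals for every $\lambda$. We have corrected two slips in the April 2019 version of \cite{Had}: the extremals cannot be translated, and the exponent of $m_{n,p,\lambda}$ in \eqref{ineq_iso_f} is printed there as $-n^2/p$.

Haddad's proofs take Theorem \ref{thm_rsi} as known, and that theorem carries the difficulty. The proofs of it that we know for general $n$ and $p$ have three parts. One shows that Steiner symmetrization does not increase $I_p$. One then passes to a limit of convex bodies, either along repeated symmetrizations or along a minimizing sequence. Finally, one studies the midpoints of parallel chords in the case of equality and applies a characterization of ellipsoids. A recent treatment by symmetrization is \cite{SaW}. For $n=2$ and $p=1$ there is a proof by reduction to the line in \cite[Section 3]{LS}, and monotone transport was used for related one-dimensional inequalities in \cite{CCH}.

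We replace the three parts by one computation. Suppose $\vol(L_i)=\omega_n$ and let $T_i$ be the Knothe map from $\ball$ to $L_i$. For a matrix $X$ with columns $x_i\in\ball$, let $TX$ be the matrix with columns $T_i(x_i)$. We show that
\[
\int_{(\ball)^n}\det(TX)\,\det X\,|\det X|^{p-2}\,dX=\int_{(\ball)^n} P(X)\,\Psi(X)\,dX,
\]
where $P$ is the permanent of the diagonal derivatives of the $T_i$, and $\Psi$ is a \emph{positive} weight that does not depend on the bodies. H\"older's inequality bounds the left side in terms of $I_p(\many L)$, and the arithmetic-geometric mean inequality gives $P\geq n!$. Both bounds are exact for the identity maps, so \eqref{ineq_rsi} follows. In the case of equality, the condition $P=n!$ yields a formula for the support functions of the $L_i$.

The pattern is that of Gromov's proof of the isoperimetric inequality \cite[Appendix I]{MS} with Knothe's map \cite{Kno}, and of its extension to Sobolev inequalities \cite{CNV}. Several transport maps were combined in \cite{ADM} to estimate mixed volumes. The weight $\Psi$ is a G{\aa}rding--Gindikin integral of order one \cite{Gar,OR}, and the shift of dimension by two that accompanies the factor $\det X$ is classical in analysis on matrix spaces \cite{Herz}. What appears to be new is the combination of these ideas in Lemma \ref{lem_parts}. No result of these papers is assumed.

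Section \ref{sec_notation} fixes notation and recalls the Knothe map. Section \ref{sec_rsi} proves Theorems \ref{thm_rsi} and \ref{thm_iso}, Section \ref{sec_fun} passes to functions, and Section \ref{sec_open} records two questions.

\section{Notation and Preliminaries}\label{sec_notation}

A convex body is a compact convex set with interior points. We write $h(K,\cdot)$ for the support function of $K$ and, if $K=-K$, we write $\|\cdot\|_K$ for the norm with unit ball $K$. Polar coordinates give, for every dilate $L$ of such a body $K$,
\begin{equation}\label{polar}
\frac{n+p}n\int_L\|x\|_K^p\,dx=\vol(L)^{\frac{n+p}n}\vol(K)^{-\frac pn}.
\end{equation}
We identify bodies with their indicator functions. The function $h(N_p(\mani l),\cdot)$ is a norm, by Minkowski's inequality and because $\det(\mani x,\xi)\neq0$ almost everywhere when $\xi\neq0$. Its unit ball is $N_p^\circ(\mani l)$, so
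\begin{equation}\label{fubini}
I_p(\many l)=\int_{\R^n}l_n(x)\,\|x\|_K^p\,dx,\qquad K=N_p^\circ(\mani l).
\end{equation}
The functional $I_p$ is symmetric in its arguments, and it does not change when the same volume-preserving linear map is applied to all of them.

Coordinates are written as superscripts. We call a Borel map $T=(T^1,\ldots,T^n):\R^n\to\R^n$ of at most linear growth \emph{triangular} if each $T^k$ depends only on $x^1,\ldots,x^k$ and is non-decreasing and locally absolutely continuous in $x^k$.

Let $L$ be a convex body of volume $\omega_n$. Its \emph{Knothe map} is a triangular map $T$ that sends the uniform measure on $\ball$ to the uniform measure on $L$ and satisfies
\begin{equation}\label{jacobian}
\prod_{k=1}^n\partial_kT^k=1\quad\text{on }\ball .
\end{equation}
We recall the construction. Let $f_k$ and $g_k$ be the densities of the first $k$ coordinates of a uniform point of $\ball$ and of $L$, with $f_0=g_0=1$. They are positive and continuous in the interior of their supports. On the open unit ball of $\R^k$, define $T^k$ recursively by matching conditional distribution functions:
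\[
\int_{-\infty}^{T^k}\frac{g_k(T^1,\ldots,T^{k-1},t)}{g_{k-1}(T^1,\ldots,T^{k-1})}\,dt
=\int_{-\infty}^{x^k}\frac{f_k(x^1,\ldots,x^{k-1},t)}{f_{k-1}(x^1,\ldots,x^{k-1})}\,dt .
\]
Then $T$ sends one measure to the other, and $T^k$ is bounded, increasing and $C^1$ in $x^k$. Differentiating in $x^k$ and multiplying over $k$ gives \eqref{jacobian}. On each line in the $k$-th direction that meets the ball, extend $T^k$ continuously by constants, and on the other lines put $T^k=0$. If $L$ is a translate of the ball, then $T$ is that translation on $\ball$.

\section{The Random Simplex Inequality}\label{sec_rsi}

Given triangular maps $\many T$ and a matrix $X\in\R^{n\times n}$ with columns $\many x$, put
\[
TX=\big(T_1(x_1),\ldots,T_n(x_n)\big),\qquad
P(X)=\sum_{\sigma}\prod_{i=1}^n\partial_{\sigma(i)}T_i^{\sigma(i)}(x_i)\geq0,
\]
where $\sigma$ runs over the permutations of $\{1,\ldots,n\}$. Let $\mathcal C$ be the cone of positive semidefinite $n\times n$ matrices.

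\begin{lemma}\label{lem_parts}
Let $W:\mathcal C\to[0,\infty)$ be a Borel function and let
\[
\Psi(X)=(2\pi)^{-n}\int_{\R^{2\times n}}W(X^tX+Y^tY)\,dY .
\]
Then, provided the left side converges absolutely,
\begin{equation}\label{parts}
\int_{\R^{n\times n}}\det(TX)\,\det X\;W(X^tX)\,dX=\int_{\R^{n\times n}}P(X)\,\Psi(X)\,dX .
\end{equation}
\end{lemma}

\begin{proof}
First let $W(A)=e^{-\tr(SA)/2}$ with $S$ positive definite. Each of the two rows of $Y$ contributes a Gaussian integral equal to $(2\pi)^{n/2}(\det S)^{-1/2}$, so $\Psi(X)=W(X^tX)/\det S$. We have $\partial\Psi/\partial x_i^k=-(XS)_{ki}\Psi$, and $(XS)_{ki}$ involves only the $k$-th row of $X$. Hence
\[
(-1)^n\sum_\sigma\sgn\sigma\,\frac{\partial^n\Psi}{\partial x_1^{\sigma(1)}\cdots\partial x_n^{\sigma(n)}}
=\det(XS)\,\Psi(X)=\det X\;W(X^tX).
\]
Expanding $\det(TX)$ as well, we write the left side of \eqref{parts} as
\[
\sum_{\sigma,\tau}\sgn\sigma\,\sgn\tau\;(-1)^n\int\Big(\prod_{i=1}^nT_i^{\tau(i)}(x_i)\Big)\frac{\partial^n\Psi}{\partial x_1^{\sigma(1)}\cdots\partial x_n^{\sigma(n)}}\,dX .
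\]
If $\sigma\neq\tau$, then $\sigma(i)>\tau(i)$ for some $i$. The product does not depend on the variable $x_i^{\sigma(i)}$, and integration in this variable gives zero. If $\sigma=\tau$, integrate by parts once in each variable $x_i^{\sigma(i)}$. This variable occurs only in the $i$-th factor of the product, and the Gaussian decay of $\Psi$ removes the boundary terms. The sum of these terms is $\int P\,\Psi$, as claimed.

For $W(A)=e^{-\tr A}\varphi(A)$, each side of \eqref{parts} is the integral of $\varphi$ against a finite signed measure on $\mathcal C$; on the right, finiteness is the case $S=2I$ above. The two measures agree on the functions $\varphi(A)=e^{-\tr(SA)}$ with $S$ positive definite. These span a dense subalgebra of $C_0(\mathcal C)$ by the Stone--Weierstrass theorem, so the measures are equal. This proves \eqref{parts} for bounded $W$ with bounded support. In general, truncate $W$ and use dominated convergence on the left and monotone convergence on the right.
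\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rsi}]
Both sides of \eqref{ineq_rsi} are homogeneous of degree $n+p$ in each body, so we may assume $\vol(L_i)=\omega_n$. We must then show that $I_p(\many L)\geq J$, where $J=I_p(\ball,\ldots,\ball)$.

Let $W(A)=(\det A)^{p/2-1}$ if $A$ is invertible with all diagonal entries less than $1$, and $W(A)=0$ otherwise. Let $\mathcal B$ be the set of invertible matrices with columns in $\ball$. Then $W(X^tX)$ equals $|\det X|^{p-2}$ on $\mathcal B$ and vanishes elsewhere. The diagonal entries of $X^tX+Y^tY$ are $|x_i|^2+|y_i|^2$, so $\Psi>0$ on $\mathcal B$ and $\Psi=0$ almost everywhere outside $\mathcal B$. Lemma \ref{lem_parts} for the identity maps gives $J=n!\int_{\mathcal B}\Psi$.

Now let $T_i$ be the Knothe map of $L_i$. By \eqref{jacobian}, the $n!$ terms of $P$ have geometric mean $1$ on $\mathcal B$, so $P\geq n!$ there. Lemma \ref{lem_parts} and H\"older's inequality give
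\begin{equation}\label{chain}
J\leq\int_{\mathcal B}P\,\Psi
=\int_{\mathcal B}\det(TX)\,\det X\,|\det X|^{p-2}\,dX
\leq I_p(\many L)^{\frac1p}\,J^{1-\frac1p},
\end{equation}
because $\int_{\mathcal B}|\det(TX)|^p\,dX=I_p(\many L)$. This proves \eqref{ineq_rsi}.

\smallskip
\emph{Equality.} Dilates of an origin-symmetric ellipsoid give equality, by linear invariance. Conversely, equality in \eqref{chain} implies that for almost every $X\in\mathcal B$
\begin{equation}\label{equality}
\text{the $n!$ terms of $P(X)$ are equal,}\qquad\text{and}\qquad\det(TX)\,\det X\geq0 .
\end{equation}
Put $d_{ik}=\partial_kT_i^k(x_i)>0$. Comparing two permutations that differ by a transposition, we get $d_{i1}d_{jk}=d_{ik}d_{j1}$. Multiplying over $k$ and using \eqref{jacobian}, we get $d_{i1}=d_{j1}$. For $i\neq j$ these depend on different variables, so all $d_{i1}$ equal one constant $a$. Thus $T_i^1(x)=ax^1+t_i$ on $\ball$.

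Let $Z_i$ be a uniform point of $L_i$, with mean $c_i$. We have shown that $\langle Z_i,e_1\rangle$ has the law of $ax^1+t_i$ with $x$ uniform in $\ball$. So it has mean $t_i$, variance $a^2/(n+2)$ and essential supremum $t_i+a$. Since the orthonormal basis was arbitrary,
\[
h(L_i,u)=\langle c_i,u\rangle+\sqrt{(n+2)\Var\langle Z_1,u\rangle}\qquad\text{for all $u$ and $i$.}
\]
The variance is a positive definite quadratic form in $u$. Hence $L_i=E+c_i$ for one origin-symmetric ellipsoid $E$.

After a volume-preserving linear map, $E$ is the unit ball and the Knothe maps are $x\mapsto x+c_i$. By \eqref{equality} and continuity, $\det(x_1+c_1,\ldots,x_n+c_n)\det X\geq0$ on $\mathcal B$. Replace $x_1$ by $sx_1$, divide by $|s|$, and let $s\to0$ from both sides. We find that $\det(c_1,x_2+c_2,\ldots,x_n+c_n)=0$ on a non-empty open set, so $c_1=0$. In the same way every $c_i$ is zero.
\end{proof}

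The passage to the polar body is the one in \cite{Had}.

\begin{proof}[Proof of Theorem \ref{thm_iso}]
Let $K=N_p^\circ(\mani L)$. By \eqref{polar}, \eqref{fubini} and \eqref{ineq_rsi},
\[
\frac n{n+p}\vol(K)=I_p(\mani L,K)\geq b_{n,p}\vol(K)^{\frac{n+p}n}\prod_{i=1}^{n-1}\vol(L_i)^{\frac{n+p}n},
\]
which is \eqref{ineq_iso}. Equality means that $\mani L$ and $K$ are dilates of one origin-symmetric ellipsoid. The condition on $K$ follows from the others: if the $L_i$ are dilates of $A\overline{\ball}$, then $\xi\mapsto\|A\xi\|_K$ is rotation invariant.
\end{proof}

\section{Functional Random Simplex Inequality}\label{sec_fun}

For admissible $l$ put $M(l)=\|l\|_1^{\frac{n+p\lambda'}n}\|l\|_\lambda^{-\frac{p\lambda'}n}$. The function $G_{p,\lambda}(|\cdot|)$ is admissible because $\lambda>\frac n{n+p}$, and we define
\begin{equation}\label{def_m}
m_{n,p,\lambda}=\frac{n+p}n\,\frac{\omega_n^{p/n}}{M(G_{p,\lambda}(|\cdot|))}\int_{\R^n}|x|^p\,G_{p,\lambda}(|x|)\,dx .
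\end{equation}
The next lemma is the moment inequality of Lutwak, Yang and Zhang \cite[Lemma 4.1]{LYZ}. We include the standard tangent line argument.

\begin{lemma}\label{lem_moment}
If $K$ is an origin-symmetric convex body and $l$ is admissible, then
\[
\frac{n+p}n\int_{\R^n}l(x)\,\|x\|_K^p\,dx\geq m_{n,p,\lambda}\,M(l)\vol(K)^{-\frac pn},
\]
with equality exactly when $l(x)=a\,G_{p,\lambda}(b\|x\|_K)$ almost everywhere, for some $a,b>0$.
\end{lemma}

\begin{proof}
Write $s=\|x\|_K$ and $g=G_{p,\lambda}(s)$. By polar coordinates and \eqref{def_m}, equality holds for $l=g$. Replacing $l(x)$ by $a\,l(x/r)$ multiplies both sides by $ar^{n+p}$. So we may assume $\|l\|_1=\|g\|_1$ and $\|l\|_\lambda=\|g\|_\lambda$, and it remains to show that $\int s^p(l-g)\geq0$, with equality only for $l=g$. This follows by integrating
\begin{align*}
\lambda(1+s^p)(l-g)&\geq l^\lambda-g^\lambda &&\text{if }\lambda<1,\\
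\lambda(1-s^p)(l-g)&\leq l^\lambda-g^\lambda &&\text{if }1<\lambda<\infty,\\
(1-s^p)(l-g)&\leq0 &&\text{if }\lambda=\infty.
\end{align*}
The first two compare $t^\lambda$ with its tangent at $t=g$ where $g>0$, and the second is obvious where $g=0$. The third holds because $0\leq l\leq1$. Outside a null set, each is strict wherever $l\neq g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_iso_f} and Corollary \ref{cor_rsi_f}]
Consider one argument $l_i$ of $I_p$. Let $K_i$ be the body $N_p^\circ$ of the other arguments, and let $L_i$ be the dilate of $K_i$ with
\[
\vol(L_i)^{\frac{n+p}n}=m_{n,p,\lambda}\,M(l_i).
\]
By \eqref{polar}, \eqref{fubini} and Lemma \ref{lem_moment}, replacing $l_i$ by $L_i$ does not increase $I_p$. We make these replacements one after another, each time computing $K_i$ from the current arguments.

Starting from $(\many l)$ we get $I_p(\many l)\geq I_p(\many L)$, and \eqref{ineq_rsi} gives \eqref{ineq_rsi_f}. Starting from $(\mani l,K)$ with $K=N_p^\circ(\mani l)$, and leaving $K$ in place, we get
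\begin{align*}
\frac n{n+p}\vol(K)=I_p(\mani l,K)&\geq I_p(\mani L,K)\\
&\geq b_{n,p}\vol(K)^{\frac{n+p}n}\prod_{i=1}^{n-1}\big(m_{n,p,\lambda}\,M(l_i)\big),
\end{align*}
which is \eqref{ineq_iso_f}.

In either case, equality forces $l_i=a_iG_{p,\lambda}(b_i\|\cdot\|_{L_i})$ by Lemma \ref{lem_moment}, and it forces the $L_i$ to be dilates of one origin-symmetric ellipsoid by Theorem \ref{thm_rsi}. This is \eqref{extremals}. Conversely, under \eqref{extremals} all the bodies $K$, $K_i$, $L_i$ are dilates of $A^{-1}\overline{\ball}$, by rotation invariance as before, and every step is an equality.
\end{proof}

\section{Open problems}\label{sec_open}

Theorem \ref{thm_rsi} is also known for $0<p<1$, by symmetrization \cite{BMMP,SaW}. This range lies outside the theorems of \cite{Had}, and H\"older's inequality in \eqref{chain} is not available there. We do not know a transport proof for it.

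Haddad also proposed a dual inequality, in which the uniform measures are replaced by $L_p$ surface area measures \cite[Problem 1]{Had}. For $p=1$ it is equivalent to Petty's projection conjecture, for which proofs have recently been announced; see \cite{OAI} and the introduction of \cite{Mie}. We make no claim about this dual inequality, and we do not know whether an identity like \eqref{parts} applies to it.

\end{document}
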